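\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{prob}{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
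\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\bK}{\mathbf K}
\newcommand{\one}{\mathbf 1}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Time-band limiting and Painlev\'e transcendents]
{Time-band limiting, bispectrality and\\ Painlev\'e transcendents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bispectral problem was posed in the 1980s as a way to find the Schr\"odinger operators whose time-band limiting operators commute with a differential operator. Casper and Yakimov proved that large classes of bispectral functions have this property. We solve the original problem for semibounded radial Schr\"odinger operators with analytic potential, with no restriction on the order of the commuting operator. The property holds for one band and one time interval if and only if the spectral measure is of Jacobi type, with at most one atom. Most of the resulting potentials are not bispectral. They are given by the fifth Painlev\'e equation, and their commuting operator has order two. The bispectral potentials are exactly those for which the band can be moved. The proof rests on a linear bound for the growth of a bimodule, which forces every commuting operator into a Fourier algebra.
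\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Main result on time-band limiting}
Let $\fl=-\partial_x^2+V(x)$ be a Schr\"odinger operator on $(0,\infty)$ which is bounded below and {\bf radial} of index $\nu>-1$. The second condition means that $\fl$ has a distinguished family of eigenfunctions $\fl\phi=\lambda\phi$ with $\phi(x,\lambda)\sim x^{\nu+1/2}$ at the origin (Definition \ref{radial}). It holds for potentials smooth up to $0$ with any boundary condition, for radial parts of Laplacians on rotationally symmetric manifolds, and for the Coulomb problem.

Let $H$ be the associated self-adjoint operator and $\sigma$ its spectral measure. Restricting the energy to a bounded Borel set $B$ and the position to $(0,T)$ produces the {\bf time-band limiting operator}
\begin{equation}\label{K}
\bK f(x)=\int_0^TK(x,y)f(y)\,dy,\qquad K(x,y)=\int_B\phi(x,\lambda)\phi(y,\lambda)\,d\sigma(\lambda).
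\end{equation}
We call $B$ a {\bf band} if the projection $\one_B(H)$ has infinite rank. (In finite rank, $p(\fl)\,h\,p(\fl)$ commutes with $\bK$ for a suitable polynomial $p$ and every test function $h$.) The bispectral problem of Duistermaat and Gr\"unbaum grew out of the following question, see \cite{DG,GVZ}.

\begin{prob}
For which potentials and bands does $\bK$ commute with a nonconstant differential operator?
\end{prob}

Commutativity is defined in \S\ref{comm}. The following was known.
\begin{enumerate}
\item Landau, Pollak and Slepian \cite{SP,Sl} found second order commuting operators for $V=0$ and for the Bessel potentials. Analogs were found by Gr\"unbaum, Longhi and Perlstadt on certain symmetric spaces \cite{GLP} and by Tracy and Widom for the Airy kernel \cite{TW1}. The algebraic Heun operator \cite{GViZ} explains such examples through bispectrality.
\item Duistermaat and Gr\"unbaum \cite{DG} classified the bispectral potentials, all of which are rational. For two of their families Gr\"unbaum \cite{Gr} found commuting operators of orders $4$ and $6$.
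\item Casper and Yakimov \cite{CY} constructed commuting operators for all self-adjoint bispectral Darboux transformations of the exponential, Bessel and Airy functions. Their method was extended in \cite{CGYZ1,CGYZ2}.
\item Morrison \cite{Mo} and Grabovsky and Hovsepyan \cite{GH} classified the convolution kernels which commute with an operator of order two.
\end{enumerate}
The constructions in (1)--(3) take place in bispectral situations, and (4) fixes both the form of the kernel and the order. We solve the problem without these assumptions. For $a<b$ put
\[
w(\lambda)=|\lambda-a|^\alpha|\lambda-b|^\beta,\qquad \varpi(\lambda)=(\lambda-a)(\lambda-b),
\]
and consider the measures
\begin{equation}\label{sigma}
w(\lambda)\big(\gamma\one_{(a,b)}+\one_{(b,\infty)}\big)\,d\lambda+M\delta_a,
\end{equation}
where $\alpha,\beta>-1$, $\alpha+\beta=\nu$, $\gamma>0$, $M\ge0$, and $M=0$ unless $\alpha$ is an integer.

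\begin{thmA}
{\rm (i)} Let $\fl$ be a radial operator of index $\nu$ on $(0,\infty)$, bounded below and with real analytic potential, and let $B$ be a band. The following are equivalent:
\begin{enumerate}
\item For some $T>0$, $\bK$ commutes with a nonconstant differential operator.
\item For every $T>0$, $\bK$ commutes with a nonconstant differential operator.
\item $\sigma$ is a constant multiple of a measure \eqref{sigma}, and $B=[a,b]$ up to a $\sigma$-null set.
\end{enumerate}
The commuting operator can be taken of order $2$ if $M=0$, and of order at most $2\alpha+4$ otherwise.

{\rm (ii)} Up to a constant factor, each measure \eqref{sigma} is the spectral measure of exactly one such operator $\fl$.

{\rm (iii)} Let $M=0$. Then either $V=a+(\nu^2-\frac14)x^{-2}$, in which case we put $R=0$, or
\[
V=b+\frac{2RR''-R'^2+\beta^2}{4R^2},\qquad R(x)=\frac{x}{2(1-y(x^2))},
\]
where $y(t)$ solves the Painlev\'e V equation
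\begin{equation}\label{PV}
\ddot y=\Big(\frac1{2y}+\frac1{y-1}\Big)\dot y^2-\frac{\dot y}t+\frac{(y-1)^2}{2t^2}\Big(\beta^2y-\frac{\alpha^2}y\Big)+\frac{(b-a)y}{2t}.
\end{equation}
In both cases $\bK$ commutes with
\begin{equation}\label{prolate}
\partial_x(x^2-T^2)\partial_x-(x^2-T^2)V(x)+bx^2-4(b-a)\int^xR.
\end{equation}
\end{thmA}

Part (i) is proved in Section \ref{sec5}, and parts (ii) and (iii) in Section \ref{sec6}. Section \ref{sec7} derives the following consequences.
\begin{enumerate}
\item {\bf Bispectrality is not necessary.} The operator $\fl$ is bispectral only when $\beta=0$ and $\gamma=1$. An elementary example outside this case is $V=-2\partial_x^2\log(2x+\sin2x)$ with $B=[0,1]$. We know of no earlier time-band limiting operator which has a commuting differential operator and is not bispectral in origin.
\item {\bf Bispectrality is the freedom to move the band.} It holds as soon as two different bands have commuting operators.
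\item {\bf Nonexistence in all orders.} No band has a commuting operator for the Coulomb problem, or for radial functions on hyperbolic space of dimension $d\ge2$, $d\ne3$.
\item {\bf Deformation of the sine kernel.} For even analytic potentials on $\R$ and intervals $[-T,T]$, the solutions form a single one-parameter family through $V=0$, up to scaling and a shift of the energy.
\end{enumerate}
We do not treat unbounded bands (such as that of the Airy kernel), potentials on $\R$ which are not even, or operators $\fl$ of higher order.

\subsection{Main result on Fourier algebras}
Following \cite{CY}, the {\bf Fourier algebra} of $\phi$ consists of the differential operators $\fd$ in $x$ for which $\fd\phi=\wh\fd\phi$ with a differential operator $\wh\fd$ in $\lambda$. The definition makes sense for every $\phi$, and $\phi$ is bispectral when this algebra contains a nonconstant function of $x$. In \cite{CY} commuting operators are found inside the Fourier algebra. Our second theorem says that there are no others. It is local, needs no analyticity, and allows any measure in place of $\sigma|_B$.

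\begin{thmB}
Let $\fl$ be a radial operator of index $\nu$ on $(0,T]$, and let $\rho$ be a finite positive measure on $\R$ with compact infinite support. Suppose that the integral operator on $(0,T)$ with kernel $K(x,y)=\int\phi(x,\lambda)\phi(y,\lambda)\,d\rho(\lambda)$ commutes with a nonconstant differential operator $\fd$. Then, for some $a<b$ and $r\ge1$:

{\rm (i)} $\fd$ is formally symmetric of order $2r$, with leading coefficient proportional to $(x^2-T^2)^r$. It lies in the Fourier algebra, and $\wh\fd$ has order $2r$, polynomial coefficients, and leading coefficient proportional to $\varpi^r$.

{\rm (ii)} $d\rho=Cw\one_{(a,b)}\,d\lambda+M\delta_a+N\delta_b$, where $C>0$, $\alpha,\beta>-1$ and $\alpha+\beta=\nu$. Moreover $M=0$ unless $\alpha\in\Z$, and $N=0$ unless $\beta\in\Z$.
\end{thmB}

Theorem B is proved in Sections \ref{sec2}--\ref{sec4}. The two theorems fit together as follows:
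\[
\boxed{\begin{array}{c}\text{commuting}\\ \text{operator}\end{array}}
\Longleftrightarrow
\boxed{\begin{array}{c}\text{spectral measure}\\ \text{of Jacobi type}\end{array}}
\overset{M=0}{\Longrightarrow}
\boxed{\begin{array}{c}\text{Painlev\'e or}\\ \text{Bessel potential}\end{array}}
\]
The main step is Theorem \ref{finite}. It derives $\ad_\fl^{m+1}\fd=0$, the analog for $\fd$ of the ad-condition of \cite{DG}, from commutativity with a single kernel.

Several other ingredients are adapted from earlier work. The dimension count in \S\ref{suff} is that of \cite{CY}. The measures in Theorem B are Koornwinder's \cite{Ko}, and they also solve the compactly supported Bochner--Krall problem \cite{KL}. We do not use that classification, since $\wh\fd$ raises degrees. However, the use of zero distributions in \S\ref{support} follows Bergkvist, Rullg\aa rd and Shapiro \cite{BRS}, and counts of indicial roots like those in \S\ref{edges} and \S\ref{density} occur in the work of Castillo and Shapiro \cite{CS}. The potentials are constructed by the Gelfand--Levitan method \cite{GL}. A degenerate Painlev\'e V equation for a Schr\"odinger potential also appears in Adler's work on nonautonomous symmetries of KdV \cite{Ad}.

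As in \cite{CY}, Gothic letters denote differential operators, and $\fb^*$ is the formal adjoint, taken without complex conjugation. Coefficients may be complex. We write $\theta=x\partial_x$ and $\N=\{0,1,\dots\}$.

\section{Radial operators and the formal Fourier map}\label{sec2}
In this section we attach to each commuting differential operator a linear operator on $\C[\lambda]$, and we bound the amount by which it raises degrees.

\subsection{Radial operators}
A smooth function $h$ is {\bf small} if $\theta^kh\to0$ as $x\to0$ for all $k\in\N$. We write $h=\cO(x^c)$ if $\theta^kh=O(x^c)$ for all $k\in\N$.

\begin{defn}\label{radial}
Let $I$ be $(0,T]$ or $(0,\infty)$, let $\nu>-1$ and put $s=\nu+\frac12$. A {\bf radial operator} of index $\nu$ on $I$ is an operator $\fl=-\partial_x^2+V$ with $V$ real and smooth on $I$, together with a real solution $u_0=x^s(1+\text{small})$ of $\fl u_0=0$.
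\end{defn}

It follows that $x^2V=s(s-1)+\text{small}$. Near $0$ the operator $\fl$ has the right inverse
\[
\cI g(x)=-u_0(x)\int_0^xu_0(t)^{-2}\int_0^tu_0(t')g(t')\,dt'\,dt .
\]
By induction, the functions $u_j=\cI^ju_0$ satisfy
\begin{equation}\label{uj}
u_j=x^{s+2j}(\kappa_j+\text{small}),\quad(-1)^j\kappa_j>0,\quad |u_j|+|\theta u_j|\le\frac{C^{j+1}x^{s+2j}}{j!^2},
\end{equation}
and every continuous $g$ with $|g|\le x^s$ satisfies
\begin{equation}\label{In}
|\theta^k\cI^ng|\le C_nx^{s+2n}\qquad(k\le2n).
\end{equation}
The series $\phi=\sum_j\lambda^ju_j$ extends to a solution of $\fl\phi=\lambda\phi$ on $I$ which is entire in $\lambda$.

Let $\cS$ be the space of smooth functions $f$ on $I$ for which there are numbers $f_j$ with $f-\sum_{j<n}f_ju_j=\cO(x^{s+2n})$ for all $n$. We pair $\cS$ with $\C[\lambda]$ by $\langle f,\lambda^j\rangle=f_j$. Since $\phi-\sum_{j<n}\lambda^ju_j=\lambda^n\cI^n\phi$, we have $\phi(\cdot,\lambda)\in\cS$, with estimates locally uniform in $\lambda$, and $\langle\phi(\cdot,\lambda),p\rangle=p(\lambda)$.

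\begin{lem}\label{indep}
For each $x_0\in I$, the functions $\lambda^j$ and $\partial_x^j\phi(x_0,\lambda)$, $j\in\N$, are linearly independent.
\end{lem}
\begin{proof}
By the differential equation, a nontrivial relation takes the form $p\,\phi(x_0,\cdot)+q\,\phi'(x_0,\cdot)=r$ with polynomials $p,q,r$ not all zero. Put $\lambda=-k^2$ and let $k\to+\infty$. By \eqref{uj}, $k^s\phi(t/k,-k^2)\to\sum_j|\kappa_j|t^{s+2j}$, together with the first derivative in $t$. So for a large fixed $t$, both $\phi$ and $\phi'$ are positive at $t/k$, and $|V|\le k^2/2$ on $[t/k,x_0]$. Hence $\phi(x_0,-k^2)$ grows exponentially, and the Riccati equation for the positive function $\phi'/\phi$ gives $\phi'/\phi\sim k$ at $x_0$. Thus $p(-k^2)+k\,q(-k^2)(1+o(1))\to0$. The two terms have degrees of opposite parity in $k$, so $p=q=0$, and then $r=0$.
\end{proof}

\subsection{Regular operators}
The {\bf concomitant} $\cC_\fb(f,g;x)$ is the bilinear differential expression whose derivative is $g\,\fb f-f\,\fb^*g$. It satisfies $\cC_{\fb\fc}(f,g)=\cC_\fb(\fc f,g)+\cC_\fc(f,\fb^*g)$. If $\fb=x^{-\omega}P(\theta)$ for a polynomial $P$, then
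\begin{equation}\label{euler}
\fb^*=x^{-\omega}P(\omega-1-\theta),\qquad\cC_\fb(x^z,x^{\omega-1-z};x)=P'(z).
\end{equation}
Indeed $\cC_\fb(x^{z+\epsilon},x^{\omega-1-z};x)=\epsilon^{-1}(P(z+\epsilon)-P(z))x^\epsilon$.

\begin{defn}
A differential operator $\fb$ with smooth coefficients on $I$ is {\bf regular} if $\fb$ and $\fb^*$ preserve $\cS$, and $\cC_\fb(f,g;x)\to0$ as $x\to0$ for all $f,g\in\cS$.
\end{defn}

The regular operators form an algebra which is closed under $*$ and contains $\fl$.

\begin{lem}\label{indicial}
Let $\fb$ be regular of order $n$. There are an integer $v$ with $0\le2v\le n$, a polynomial $P$ of degree at most $n$, and small functions $h_k$ such that
\begin{equation}\label{form}
\fb=x^{-2v}\Big(P(\theta)+\sum_{k\le n}h_k\theta^k\Big),
\end{equation}
and $P$ is divisible by $P_v(\theta)=\prod_{j<v}(\theta-s-2j)(2v-1-s-2j-\theta)$. There is a unique linear operator $\wh\fb$ on $\C[\lambda]$ with $\langle\fb f,p\rangle=\langle f,\wh\fb p\rangle$, and
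\begin{equation}\label{top}
\wh\fb\lambda^j=(P/P_v)(s+2j+2v)\,\lambda^{j+v}+\text{lower terms}.
\end{equation}
In particular $\deg\wh\fb1\le n/2$. If the leading coefficient of $\fb$ does not tend to $0$ as $x\to0$, then $n$ is even and $\deg\wh\fb1=n/2$.
\end{lem}
\begin{proof}
Write $\fb=\sum_{k\le n}d_k(x)\theta^k$. Let $v\ge0$ be the least integer with $\fb u_j=O(x^{s+2j-2v})$ for all $j\le n$. After division by $\kappa_jx^{s+2j}$, the equations $\sum_kd_k\theta^ku_j=\fb u_j$ have as matrix a Vandermonde matrix plus small terms. Cramer's rule gives \eqref{form}, with $P\ne0$ if $v>0$.

Since $\fb u_j$ and $\fb^*u_j$ are $O(x^s)$, formula \eqref{euler} shows that $P$ vanishes at $s+2j$ and at $2v-1-s-2j$ for $j<v$. Suppose that $z=s+2i=2v-1-s-2j$ occurs in both lists. Then $\cC_\fb(u_i,u_j;x)\to\kappa_i\kappa_jP'(z)$, so $z$ is a double root. Hence $P_v$ divides $P$ and $2v\le n$.

By \eqref{form}, the coefficient $(\fb f)_j$ depends only on $f_0,\dots,f_{j+v}$, and this defines $\wh\fb$. The polynomial attached to $\fl^v$ is $P_v$, and $\fl^vu_{j+v}=u_j$. This gives \eqref{top}. Finally, the leading coefficient of $\fb$ is $x^nd_n$. It tends to $0$ unless $n=2v=\deg P$.
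\end{proof}

We call $\fb\mapsto\wh\fb$ the {\bf formal Fourier map}. It is an anti-homomorphism, and $\wh\fl=\lambda$.

\subsection{Commutativity of integral and differential operators}\label{comm}
From here until the end of Section \ref{sec4}, $\rho$ and $K$ are as in Theorem B, $\bK$ is the integral operator on $(0,T)$ with kernel $K$, and $E$ is the support of $\rho$.

\begin{defn}
A differential operator $\fd$ with smooth coefficients on $(0,T]$ {\bf commutes} with $\bK$ if $\fd\bK f=\bK\fd f$ for all $f$ in $C_c^\infty(0,T)+\bK C_c^\infty(0,T)$.
\end{defn}

Every domain which contains the test functions and is stable under $\bK$ contains this space. So the definition covers all choices of boundary conditions. It makes no assumption on $\fd$ near $0$. The next proof shows that $\bK\fd f$ is defined once the identity holds for test functions.

Let $\mathcal A$ be the algebra of regular operators $\fb$ on $(0,T]$ with $\fb_xK=\fb_y^*K$. It contains $\fl$ and is closed under $*$.

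\begin{prop}\label{criterion}
An operator $\fd$ commutes with $\bK$ if and only if $\fd\in\mathcal A$ and $\cC_\fd(\cdot,\cdot\,;T)=0$. In that case $\fd\bK=\bK\fd$ on all of $\cS$.
\end{prop}
\begin{proof}
The two conditions give $\fd\bK=\bK\fd$ on $\cS$ by integration by parts, because $K(x,\cdot)\in\cS$.

For the converse, note that $\bK g\in\cS$ for $g\in C_c^\infty(0,T)$. We claim that finitely many coefficients $(\bK g)_j$ and derivatives $(\bK g)^{(j)}(T)$ can be prescribed arbitrarily. Otherwise some nontrivial combination $h$ of the functions in Lemma \ref{indep}, with $x_0=T$, satisfies $\int h(\lambda)\phi(y,\lambda)\,d\rho=0$ for all $y$. Expanding at $y=0$, we see that all moments of $h\,d\rho$ vanish. So the entire function $h$ vanishes on $E$, hence identically, which contradicts the lemma.

Let $\fd$ have order $\ell$. Commutativity on test functions says that $\fd_xK=\fd_y^*K$, and it shows that $\fd\bK g\in\cS$. We apply Cramer's rule as in Lemma \ref{indicial} to functions $\bK g_j=u_j+\cO(x^{s+2\ell+2})$, $j\le\ell$. This gives $\fd=\sum d_k\theta^k$ with $d_k=\cO(x^{-2\ell})$. Every element of $\cS$ agrees with some $\bK g$ to any given order at $0$, so $\fd\cS\subseteq\cS$. The same applies to $\fd^*$, since $K$ is symmetric.

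Now let $f=\bK g$ and $\tilde f=\bK\tilde g$. Integrating $\bK\fd f=\fd\bK f$ against $\tilde g$ gives $\int_0^T(\tilde f\,\fd f-f\,\fd^*\tilde f)=0$, that is,
\[
\cC_\fd(f,\tilde f;T)=\lim_{x\to0}\cC_\fd(f,\tilde f;x).
\]
The left side depends on finitely many derivatives at $T$. The limit exists for all $f,\tilde f\in\cS$ and depends on finitely many coefficients. By the claim, both bilinear forms vanish.
\end{proof}

Thus the operators commuting with $\bK$ form an algebra closed under $*$. Those of order $0$ are constants, since $K(x,x)>0$.

\begin{lem}\label{adjoint}
The formal Fourier map is injective on $\mathcal A$, and $\int(\wh\fb p)\,q\,d\rho=\int p\,(\wh{\fb^*}q)\,d\rho$ for $\fb\in\mathcal A$ and $p,q\in\C[\lambda]$.
\end{lem}
\begin{proof}
Pairing $\fb_xK=\fb_y^*K$ with $p$ in the variable $x$ gives $\int(\wh\fb p)\phi(y,\lambda)\,d\rho=\int p\,\fb^*\phi(y,\lambda)\,d\rho$. Pairing this with $q$ in $y$ gives the formula. If $\wh\fb=0$, then $\fb^*\phi(y,\lambda)=0$ for $\lambda\in E$, hence for all $\lambda$. So $\fb^*=0$ by Lemma \ref{indep}.
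\end{proof}

\section{Growth of bimodules and the ad-condition}\label{sec3}
This section contains the central step, which concerns only orthogonal polynomials. For a linear operator $A$ on $\C[\lambda]$ put
\[
A_0=A,\qquad A_{k+1}=A_k\lambda-\lambda A_k,\qquad c_k=A_k1\in\C[\lambda].
\]
Then $A=\sum_{k\ge0}\frac{c_k}{k!}\partial_\lambda^k$, the sum being finite on each polynomial. Let $p_n$ be the monic orthogonal polynomials of $\rho$. Since $E$ is compact, their zeros, the coefficients of their three-term recurrence, and the ratios $\|p_{n+1}\|/\|p_n\|$ are bounded.

\begin{thm}\label{finite}
Suppose that $\int(Ap)\,q\,d\rho=\int p\,(Aq)\,d\rho$ for all $p,q\in\C[\lambda]$, and that $\deg c_k\le r+k/2$ for some $r\in\N$ and all $k$. Then $c_k=0$ for all large $k$. In other words, $A$ is a differential operator.
\end{thm}

\begin{proof}
\emph{Step 1: the bimodule $\C[\lambda]A\,\C[\lambda]$ has linear growth.} We have
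\[
A\lambda^n=\sum_{v\le r}t_v(n)\lambda^{n+v},\qquad t_v(n)=\sum_k\binom nk[\lambda^{k+v}]c_k .
\]
Only the indices $k\le2r-2v$ contribute, so each $t_v$ is a polynomial. By symmetry $A$ is banded:
\begin{equation}\label{band}
Ap_n=\sum_{|j|\le r}A_{n,j}\,p_{n+j},\qquad A_{n,-j}\|p_{n-j}\|^2=A_{n-j,j}\|p_n\|^2.
\end{equation}
The coefficient of $\lambda^{n-j}$ in $p_n$ is $O(n^j)$. Comparing the top $2r+1$ coefficients in \eqref{band}, we find $N\in\N$ with $A_{n,j}=O(n^N)$.

Let $\mathcal M_d$ be the span of the operators $\lambda^iA_k$ with $i+k\le d$. In the basis $(p_n)$, multiplication by $\lambda$ is tridiagonal with bounded entries. So every $X\in\mathcal M_d$ has nonzero entries only within distance $r+d$ of the diagonal, and these entries are $O(n^N)$ with the same $N$.

We also have $X\lambda^n=\sum_vt^X_v(n)\lambda^{n+v}$ with polynomials $t_v^X$. If $v$ is the largest index with $t_v^X\ne0$, then $t_v^X(n)$ is the coefficient of $p_{n+v}$ in $Xp_n$. Hence $|v|\le r+d$ and $\deg t_v^X\le N$. Filtering $\mathcal M_d$ by $v$, we get
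\[
\dim\mathcal M_d\le(2r+2d+1)(N+1).
\]
For large $d$ this is less than $\binom{d+2}2$, so there is a nontrivial relation $\sum_jf_j(\lambda)A_j=0$. Commuting it $k$ times with $\lambda$ and applying the result to $1$ gives $\sum_jf_jc_{j+k}=0$ for all $k$.

\emph{Step 2: the characteristic roots.} Assume $A\ne0$. Let $\Phi(\lambda,z)\in\C(\lambda)[z]$ be the monic minimal polynomial of the linear recurrent sequence $(c_k)$, and let $e$ be its degree. We must prove that $\Phi=z^e$.

The $\C[\lambda]$-module spanned by the shifts of $(c_k)$ embeds in $\C[\lambda]^e$ by taking the first $e$ terms. So it is free of rank $e$. The shift acts on it with characteristic polynomial $\Phi$, and therefore $\Phi\in\C[\lambda,z]$.

Let $\delta_1,\dots,\delta_e$ be the roots of $\Phi$, viewed as Puiseux series at $\lambda=\infty$. Write $\Phi/(z-\delta_i)=\sum_jg_jz^j$. Then $\sum_jg_jc_{j+k}=C\delta_i^k$ for all $k$, and $C\ne0$ by minimality. The bound on $\deg c_k$ now gives
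\begin{equation}\label{half}
\delta_i=O(|\lambda|^{1/2}).
\end{equation}
So the polynomial $S_1=\sum\delta_i$ is constant, and the polynomial $S_2=\sum\delta_i^2$ has degree at most $1$.

\emph{Step 3: the roots preserve $E$.} By \eqref{band}, the entries of $A$ in the orthonormal basis $e_n=p_n/\|p_n\|$ are also $O(n^N)$. Since $\sum_{n\ge1}n^{-2}\int e_n^2\,d\rho<\infty$, we have $e_n(\lambda_0)=O(n)$ for $\rho$-almost every $\lambda_0$. For such $\lambda_0$, the functional $\Lambda(p)=(Ap)(\lambda_0)$ satisfies
\begin{equation}\label{tempered}
|\Lambda(p)|\le C(1+\deg p)^{N+2}\max_E|p|.
\end{equation}
Note that $\Lambda((\lambda-\lambda_0)^k)=c_k(\lambda_0)$. Exclude the finitely many zeros of $\det(c_{i+j})_{i,j<e}$, so that $\Phi(\lambda_0,z)$ is the minimal polynomial of the sequence $(c_k(\lambda_0))$. Let $\delta$ be one of its roots, and put $G=\Phi(\lambda_0,\lambda-\lambda_0)/(\lambda-\lambda_0-\delta)$. Then
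\[
\Lambda(Gp)=\Lambda(G)\,p(\lambda_0+\delta),\qquad\Lambda(G)\ne0.
\]
Apply \eqref{tempered} to $Gp^n$ and take $n$-th roots. This gives $|p(\lambda_0+\delta)|\le\max_E|p|$ for every polynomial $p$. Compact subsets of $\R$ are polynomially convex, so $\lambda_0+\delta\in E$. By continuity of the roots, this conclusion holds for every $\lambda_0\in E$, apart from finitely many isolated points of $E$.

\emph{Step 4: the roots vanish.} Let $E'\neq\varnothing$ be the set of accumulation points of $E$. If $\lambda_0\in E'$ and $\Phi(\lambda_0,\delta)=0$, then $\mu=\lambda_0+\delta$ lies in $E'$. Otherwise Step 3 would give $\Phi(\lambda,\mu-\lambda)=0$ for infinitely many $\lambda$ near $\lambda_0$, hence identically, contrary to \eqref{half}.

Let $a=\min E'$ and $b=\max E'$. All roots are $\ge0$ at $a$ and $\le0$ at $b$. As $S_1$ is constant, it is zero, and all roots vanish at $a$ and at $b$. If $a<b$, it follows that $S_2=0$.

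If $a=b$, translate so that $a=0$. Then $S_2=c\lambda$. Suppose that $c\ne0$. The roots are real at the points of $E$ near $0$, so these points lie on one side of $0$, say $\lambda\ge0$, and $c>0$. At such a point $\lambda>0$, the relations $S_1=0$ and $S_2=c\lambda$ produce a root with $-\sqrt{c\lambda}\le\delta\le-c'\sqrt\lambda$, where $c'>0$ is fixed. The points $\lambda+\delta\in E$ are then negative and tend to $0$, a contradiction.

So $S_2=0$ in both cases. The roots are real at infinitely many points, and they vanish there. Hence $\Phi=z^e$.
\end{proof}

\section{Commuting operators and weights of Jacobi type}\label{sec4}
In this section we prove Theorem B. The endpoint $T$ forces the order of $\wh\fd$ to be at least that of $\fd$. Compactness of the support then forces equality, and this determines $\rho$.

\subsection{Symmetric operators at an endpoint}\label{edges}
\begin{lem}\label{edge}
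Let $\fa$ have order $m>0$ and smooth coefficients on $0\le z<\epsilon$. Let $W=z^\beta\tilde W$, with $\beta>-1$ and $\tilde W$ smooth and positive, and suppose that $W\fa$ is formally symmetric. For smooth $p,q$ put
\[
\cC(p,q)=\lim_{z\to0}\cC_{W\fa}(p,q;z),\qquad\cE(p,q)=(q\,\fa p-p\,\fa q)(0).
\]
\begin{enumerate}
\item If $\beta\notin\Z$, then $\cC=0$.
\item If $\cC=0$, the leading coefficient of $\fa$ vanishes at $0$ to order at least $m/2$.
\item If $\cC=\cE=0$, it vanishes to order greater than $m/2$.
\end{enumerate}
\end{lem}
\begin{proof}
The limit exists because the derivative of the concomitant is integrable. The concomitant is $z^{\beta-m}$ times a smooth function, which gives (1).

Write $\fa=\sum a_k\partial_z^k$ and put $v=\max_k(k-\operatorname{ord}_0a_k)$. Then $\operatorname{ord}_0a_m\ge m-v$, so we may assume $v>0$. The lowest order part of $\fa$ is $z^{-v}P(z\partial_z)$, where $P\ne0$ has degree at most $m$ and vanishes at $0,\dots,v-1$. By \eqref{euler}, $P(t)=P(v-1-\beta-t)$. If $\cC=0$, then \eqref{euler} also shows that a number lying both in this list and in its reflection is a double root. Hence $2v\le m$.

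If also $\cE=0$, then $P(v)=\cE(z^v,1)=0$. This is a further root, so $2v<m$.
\end{proof}

\subsection{The order inequality}
Until the last paragraph of this section, $\fd$ is a \emph{formally symmetric} operator of order $2r>0$ commuting with $\bK$, and $h$ is its leading coefficient. Put $A=\wh\fd$ and $\fd_k=\ad_\fl^k\fd\in\mathcal A$. Then $\wh\fd_k=A_k$ and $\fd_k^*=(-1)^k\fd_k$. Moreover
\begin{equation}\label{symbol}
\fd_k=(-2)^kh^{(k)}\partial_x^{2r+k}+\text{terms of lower order}.
\end{equation}
Lemma \ref{indicial} gives $\deg c_k\le r+k/2$, and Lemma \ref{adjoint} shows that $A$ is symmetric. By Theorem \ref{finite}, $A$ is a differential operator of some order $m$. Injectivity of the formal Fourier map gives $\fd_{m+1}=0$.

We claim that $\fd_k\phi=A_k\phi$, where $A_k$ acts in $\lambda$. This is clear for $k=m+1$. If it holds for $k+1$, then $f=\fd_k\phi-A_k\phi\in\cS$ solves $\fl f=\lambda f$. Its Wronskian with $\phi$ tends to $0$ at the origin, so $f=f_0\phi$. But $f_0=c_k-c_k=0$. This proves the claim, and so $\fd$ lies in the Fourier algebra.

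By \eqref{symbol}, $h$ is a polynomial of degree at most $m$. By Lemma \ref{indicial}, $h^{(k)}(0)=0$ for odd $k$, so $h$ is even. By Proposition \ref{criterion} and Lemma \ref{edge}(2), $h$ vanishes to order at least $r$ at $T$. Therefore
\begin{equation}\label{ineq}
(x^2-T^2)^r\text{ divides }h,\qquad m\ge2r,\qquad\deg c_m\le m,\qquad\deg c_{m-1}\le m-1.
\end{equation}

The operator $A_m=c_m\neq0$ is symmetric, so $m$ is even and $A_{m-1}=c_m\partial_\lambda+c_{m-1}$ is antisymmetric. Since polynomials are dense in $C^1$ on compact intervals, this is the equation of distributions
\begin{equation}\label{pearson}
(c_m\rho)'=2c_{m-1}\rho.
\end{equation}
On each interval free of zeros of $c_m$, the measure $\rho$ therefore has an analytic density which vanishes either identically or nowhere. As $E$ is compact and infinite, $c_m$ has at least two distinct real zeros. Let $a$ and $b$ be the smallest and the largest of them. Then $E\subseteq[a,b]$.

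\subsection{The support}\label{support}
\begin{prop}\label{lead}
We have $E=[a,b]$ and $m=2r$. Moreover, $c_m$ is proportional to $\varpi^r$, and $h$ is proportional to $(x^2-T^2)^r$.
\end{prop}
\begin{proof}
On a large circle $p_n^{(k)}/p_n=O(n^k)$, so \eqref{band} gives
\begin{equation}\label{ratio}
\sum_{|j|\le r}\frac{A_{n,j}}{n^m}\frac{p_{n+j}}{p_n}=\frac{c_m}{m!}\frac{p_n^{(m)}}{n^mp_n}+O(1/n).
\end{equation}
By \eqref{ineq}, the first term on the right is holomorphic outside the circle, including at $\infty$. By interlacing of zeros, $p_{n+j}/p_n=\lambda^j(1+O(1/\lambda))$ uniformly in $n$. Comparing the Laurent coefficients of $\lambda^r,\dots,\lambda$, we get $n^{-m}A_{n,j}\to0$ for $j>0$. The second formula in \eqref{band} gives the same for $j<0$.

Let $\mu$ be a limit point of the normalized zero counting measures of the $p_n$, and put $g(\lambda)=\int(\lambda-t)^{-1}d\mu(t)$. Along a subsequence $n^{-m}p_n^{(m)}/p_n\to g^m$. So \eqref{ratio} shows that $c_mg^m$ is constant on $\C\setminus\R$, and the constant is nonzero. Hence $c_m$ has degree $m$ and real zeros $z_1,\dots,z_m$, and $g=\prod_i(\lambda-z_i)^{-1/m}$. Now $m=\deg c_m\le r+m/2$. Together with \eqref{ineq}, this gives $m=2r$ and determines $h$.

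By Stieltjes inversion, $\mu$ has positive density almost everywhere on $(a,b)$. An interval disjoint from $E$ contains at most one zero of $p_n$, so $E=[a,b]$. By \eqref{pearson}, $\rho$ has positive density almost everywhere on $[a,b]$. The Erd\H os--Tur\'an theorem (see \cite[Chapters 3 and 4]{ST}) states that for such a measure the zero counting measures converge to the arcsine law. Thus $g=\varpi^{-1/2}$, which determines $c_m$.
\end{proof}

\subsection{The density and the atoms}\label{density}
Let $W$ be the density of $\rho$ on $(a,b)$. By \eqref{ineq} and \eqref{pearson}, $W'/W=(2c_{m-1}-c_m')/c_m$ is a rational function which vanishes at $\infty$ and has poles only at $a$ and $b$. By approximation, $A=\sum a_k\partial_\lambda^k$ is $\rho$-symmetric on smooth functions. In particular
\begin{equation}\label{formal}
\sum_ka_k\partial_\lambda^k=\sum_k(-\partial_\lambda-W'/W)^ka_k.
\end{equation}

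Suppose that $W'/W\sim\kappa z^{-n}$ with $n\ge2$ and $\kappa\neq0$, where $z=\lambda-a$ or $z=\lambda-b$. Give $z^i\partial_z^k$ the weight $nk-i$. Commutators lower the weight. Let $\omega\ge nm-m/2$ be the top weight in $A$, and write the part of that weight as $z^{-\omega}Q(z^n\partial_z)$. Since the $a_k$ are polynomials, $Q$ contains only powers $k\ge\omega/n>m/2$. But \eqref{formal} gives $Q(t)=Q(-t-\kappa)$. So $Q$ has more than $m$ roots, although $\deg Q\le m$. Hence the poles are at most simple, and $W=Cw$ with $\alpha,\beta>-1$.

Next we show that $\alpha+\beta=\nu$. Apply Lemma \ref{indicial} to $\fd_{m-1}$, which has order $2m-1$. Its image $A_{m-1}$ raises degrees by $m-1$, so $v=m-1$. Since $\fd_{m-1}^*=-\fd_{m-1}$, the polynomial $P/P_v$, of degree at most $1$, is odd under $\theta\mapsto2v-1-\theta$. By \eqref{top}, the top coefficient of $A_{m-1}\lambda^j$ is proportional to $2j+m+\nu$ as a function of $j$. By \eqref{pearson} it is proportional to $2j+m+\alpha+\beta$. So $\alpha+\beta=\nu$.

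By \eqref{pearson}, the only possible atoms are $M\delta_a$ and $N\delta_b$. Let $\cC_a,\cE_a,\cC_b,\cE_b$ be the forms of Lemma \ref{edge} for $A$ and $W$ at the two endpoints. Symmetry of $A$ says that $\cC_a=M\cE_a$ and $\cC_b=N\cE_b$. The leading coefficient of $A$ vanishes there to order exactly $m/2$, so Lemma \ref{edge}(3) gives
\begin{equation}\label{E}
\cE_a\ne0,\qquad\cE_b\ne0.
\end{equation}
Lemma \ref{edge}(1) now gives the restrictions on $M$ and $N$.

It remains to remove the assumption that $\fd$ is formally symmetric. For any commuting $\fd$, the operator $\fc=\fd-\fd^*$ also commutes with $\bK$. If $\fc\ne0$, its order $n$ is odd. Proposition \ref{lead}, applied to $\fc^2$, shows that the square of its leading coefficient is proportional to $(x^2-T^2)^n$. This is impossible for a function smooth at $T$. So $\fd=\fd^*$, and Theorem B is proved.\qed

\section{Differential operators commuting with time-band limiting}\label{sec5}
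In this section we prove Theorem A(i). Throughout, $\fl$ is a radial operator on $(0,\infty)$ which is bounded below on test functions. It is then in the limit point case at $\infty$ \cite{Ha}. The condition $\cC_\fl(f,u_0;x)\to0$ as $x\to0$ defines a semibounded self-adjoint operator $H$ in $L^2(0,\infty)$.

Since $\phi$ is real entire in $\lambda$ and satisfies this condition, there is a measure $\sigma$ such that $\cU f=\int_0^\infty f\phi\,dx$ is unitary onto $L^2(\sigma)$, has inverse $h\mapsto\int h\phi\,d\sigma$, and carries $H$ to multiplication by $\lambda$ \cite[Section 3]{KST}. This is the {\bf spectral measure}.

\subsection{Paley--Wiener spaces}
Let $\cS_X$ consist of the elements of $\cS$ which vanish on $[X,\infty)$. Let $\PW_X$ be the space of entire functions with $|h(\lambda)|\le C_n(1+|\lambda|)^{-n}e^{X|\im\sqrt\lambda|}$ for all $n$. It is stable under translations and under differential operators with polynomial coefficients. Put $\PW=\bigcup_X\PW_X$.

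\begin{lem}\label{PW}
The measure $\sigma$ has polynomial growth, and $\cU\cS_X=\PW_X$. On each half-line $[\lambda_0,\infty)$, every $p\in C_c^\infty(\R)$ is a limit of elements of $\PW$ in the Schwartz topology.
\end{lem}
\begin{proof}
For $0<x\le X$ we have
\begin{equation}\label{phibound}
|\phi(x,k^2)|\le Cx^s(1+|k|x)^{-s}e^{x|\im k|}.
\end{equation}
For $|k|x\le1$ this follows from \eqref{uj}. For $|k|x\ge1$ it follows from Gronwall's inequality, since $\int_{1/|k|}^X|V|\le C|k|$. As $\lambda^n\cU f=\cU\fl^nf$, we get $\cU\cS_X\subseteq\PW_X$.

Put $f_\epsilon=u_0\one_{(0,\epsilon)}/\int_0^\epsilon u_0^2$. Then $\cU f_\epsilon\to1$ pointwise, with a uniform polynomial bound on the spectrum. Also $\cU f_\epsilon\ge\frac12$ for real $|\lambda|\le c\epsilon^{-2}$, so Parseval's identity shows that $\sigma$ has polynomial growth.

Let $h\in\PW_X$ and $f=\int h\phi\,d\sigma$. By \eqref{In} and \eqref{phibound}, $f\in\cS$. We have $f=\lim h(H)f_\epsilon$ in $L^2$. By the classical Paley--Wiener theorem, $h(\lambda)=\int_0^X\eta(t)\cos(t\sqrt\lambda)\,dt$ with $\eta$ smooth. Finite propagation speed for the wave equation shows that $h(H)f_\epsilon$ vanishes beyond $X+\epsilon$. Hence $f\in\cS_X$.

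For the last assertion, smoothly truncate the Fourier transform of the even test function $k\mapsto p(k^2+\lambda_0-1)$.
\end{proof}

In particular, $\sigma$ is the only measure of polynomial growth, with support bounded below, for which $\cU$ is an isometry.

\begin{prop}\label{transfer}
Let $\fa=\sum_{k\le m}a_k\partial_\lambda^k$ have polynomial coefficients and be $\sigma$-symmetric on $\PW$. Suppose that $2\deg a_k-k\le n$ for all $k$, where $n\in\N$. Then there is a unique regular, formally symmetric operator $\fd$ with $\fd\phi=\fa\phi$. It has order at most $n$, and $\wh\fd=\fa$.
\end{prop}
\begin{proof}
The operator $\fd=\cU^{-1}\fa\,\cU$ is symmetric and preserves every $\cS_X$. If $f$ is a test function supported in $[X_1,X_2]$, then $\fd f$ lies in $\cS_{X_2}$ and is orthogonal to $\cS_{X_1}$. So $\fd$ does not increase supports. By Peetre's theorem \cite{Pe}, it is a differential operator with smooth coefficients, of finite order on each compact interval.

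We have $\ad_\fl^{m+1}\fd=0$. As in \eqref{symbol}, the leading coefficient $h$ on each such interval is a polynomial, so the order $n'$ does not depend on the interval. By construction $\fd$ is regular and formally symmetric. Testing against $C_c^\infty$ gives $\fd\phi=\fa\phi$, and hence $\wh\fd=\fa$. Uniqueness follows from Lemma \ref{indep}.

If $\fd\neq0$ and $d=\deg h$, then $\ad_\fl^d\fd$ has order $n'+d$ and constant leading coefficient. Lemma \ref{indicial} gives $2\deg a_d=n'+d$. So $n'\le n$.
\end{proof}

\subsection{Necessity}
We prove $(1)\Rightarrow(3)$. Apply Theorem B to $\rho=\sigma|_B$. For any $x_0>0$, Lemma \ref{indep} provides $\lambda_0,\dots,\lambda_{2r}$ for which the Wronskian of the $\phi(\cdot,\lambda_i)$ is nonzero at $x_0$. We solve the equations $\fd\phi=\wh\fd\phi$ at these $\lambda_i$ for the coefficients of $\fd$. Since $V$ is analytic, this shows that $\fd$ and the identity $\fd\phi=\wh\fd\phi$ extend analytically to $(0,\infty)$.

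Therefore $\cU\fd=\wh\fd\,\cU$ on each $\cS_X$. By Lemma \ref{PW}, $\wh\fd$ is $\sigma$-symmetric on $\PW$, and hence on $C_c^\infty(\R)$. So $\sigma$ satisfies \eqref{pearson} as well. As $H$ is bounded below and unbounded above,
\[
\sigma-\rho=C'w\one_{(b,\infty)}\,d\lambda+M'\delta_a+N'\delta_b,\qquad C'>0.
\]
The operator $\wh\fd$ is symmetric for this measure too. At $a$ this says $M'\cE_a=0$, so $M'=0$ by \eqref{E}.

At $b$, the limits of the concomitant of $w\wh\fd$ from the left and from the right equal $N\cE_b$ and $N'\cE_b$, up to nonzero factors. If $\beta\notin\Z$, both limits vanish by Lemma \ref{edge}(1). If $\beta\in\Z$, they agree up to sign. Since $\rho$ is a restriction of $\sigma$, one of $N,N'$ is zero, so both limits vanish in this case too. By \eqref{E}, $N=N'=0$. This proves (3).

\subsection{Sufficiency}\label{suff}
We prove $(3)\Rightarrow(2)$. Put $\rho=\sigma|_{[a,b]}$. Let $\mathcal V_r$ be the space of operators $\sum a_k\partial_\lambda^k$ with polynomial coefficients and $2\deg a_k-k\le2r$ which are symmetric for both $\rho$ and $\sigma$ on Schwartz functions.

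Proposition \ref{transfer} maps $\mathcal V_r$ injectively to regular operators $\fd=\sum_{j\le r}\partial_x^jh_j\partial_x^j$. Symmetry for $\rho$ gives $\fd_xK=\fd_yK$. The concomitant of $\fd$ vanishes at $T$ if $h_j^{(i)}(T)=0$ for all $i<j\le r$. These are $r(r+1)/2$ linear conditions. By Proposition \ref{criterion}, a nonconstant commuting operator of order at most $2r$ exists once
\begin{equation}\label{count}
\dim\mathcal V_r\ge r(r+1)/2+2.
\end{equation}

If $M=0$, then $\mathcal V_1$ contains $1$, $\lambda$ and the Jacobi operator
\[
\fj=w^{-1}\partial_\lambda\,w\varpi\,\partial_\lambda .
\]
So \eqref{count} holds with $r=1$.

Let $M>0$, and put $r=\alpha+2$ and $z=\lambda-a$. Consider the operators
\[
\fa=\sum_{j\le r}w^{-1}\partial_\lambda^j\,w\varpi^jg_j\,\partial_\lambda^j,\qquad\deg g_j\le r-j,\quad g_j(a)=0\text{ for }j\ge1 .
\]
They have polynomial coefficients of the required degrees, produce no boundary terms at $a$ or $b$, and satisfy $(\fa p)(a)=g_0(a)p(a)$. So they form a subspace of $\mathcal V_r$ of dimension $r(r+1)/2+1$.

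One more element is the Krall--Jacobi operator, which we write in the form given by Markett \cite{Ma}. Let
\[
\fk=w^{-1}z^{r-1}\,\partial_\lambda^r\,|\lambda-b|^\beta(\lambda-b)^r\,\partial_\lambda^r\,z^{r-1}.
\]
Its coefficients are polynomials with $\deg a_k\le k\le2r$, and $(\fk p)(a)=0$. Integration by parts leaves a single boundary term. For either measure, the integral of $q\,\fk p-p\,\fk q$ is the same nonzero multiple of $(p'q-pq')(a)$. This also holds for $\fj$, where the contribution comes from the atom, because $(\fj p)(a)=(\alpha+1)(a-b)p'(a)$. Hence $\fk+c\,\fj\in\mathcal V_r$ for some $c\ne0$. This operator lies outside the subspace above, since $((\fk+c\,\fj)z)(a)\ne0$. So \eqref{count} holds, and Theorem A(i) is proved.\qed

\section{Classification of the potentials}\label{sec6}
In this section we construct the potential belonging to each measure \eqref{sigma} and express it through a Painlev\'e transcendent.

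\subsection{Existence and uniqueness}
Let $\phi_0$ and $\sigma_0=c_\nu\lambda^\nu\one_{(0,\infty)}d\lambda$ belong to the Bessel operator $\fl_0=-\partial_x^2+s(s-1)x^{-2}$, with $u_0=x^s$. Theorem A(ii) is a special case of the following statement.

\begin{prop}\label{exist}
Let $\sigma$ be a positive, locally finite measure with support bounded below. Suppose that $d\sigma=(1+g)\,d\sigma_0$ on $(\Lambda,\infty)$, where $g$ is holomorphic in a neighborhood of $\{|\lambda|\ge\Lambda\}\cup\{\infty\}$ and $g(\infty)=0$. Then $\sigma$ is the spectral measure of a semibounded radial operator of index $\nu$ with real analytic potential. Two semibounded radial operators with proportional spectral measures coincide.
\end{prop}
\begin{proof}
We begin with uniqueness. By Lemma \ref{PW}, a multiple of $\cU_2^{-1}\cU_1$ is a unitary operator mapping each $L^2(0,X)$ onto itself. So it is multiplication by a function of modulus one. This function is real and smooth, hence equal to $\pm1$, and $H_1=H_2$.

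For existence, define a symmetric kernel by setting, for $y\le x$,
\begin{align*}
F(x,y)={}&\int_{(-\infty,\Lambda]}\phi_0(x,\lambda)\phi_0(y,\lambda)\,d(\sigma-\sigma_0)\\
&+\frac1{2\pi i}\oint_{|z|=\Lambda}g(z)\sqrt{xy}\,K_\nu(x\sqrt{-z})I_\nu(y\sqrt{-z})\,dz .
\end{align*}
The second integrand is $g(z)$ times the Green function of $\fl_0-z$. The integral $\frac1{2\pi i}\oint g(z)(\lambda-z)^{-1}dz$ equals $g(\lambda)$ outside the circle and $0$ inside. Hence $F$ is real, and every nonzero $f\in L^2$ of bounded support satisfies
\begin{equation}\label{pos}
\|f\|^2+\iint F(x,y)f(x)\overline{f(y)}\,dx\,dy=\int\Big|\int f\phi_0\,dx\Big|^2d\sigma>0.
\end{equation}

Fix $0<\delta<\min(2,2s+1)$. For $x$ in a bounded part of the sector $|\arg x|<\pi/4$ and $y/x\in(0,1]$, we have $|F(x,y)|\le C|y|^s|x|^{\delta-1-s}$. It follows that
\[
|t^{-s}\,xF(xt,xt')\,t'^s|\le C|x|^\delta t'^{\,\delta-1}\qquad(0<t,t'\le1).
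\]
So the kernels $xF(xt,xt')$ define a holomorphic family of compact operators $F_x$ on $\mathcal X=t^sC[0,1]$, of norm $O(|x|^\delta)$. By \eqref{pos}, $1+F_x$ is invertible for $x>0$. Therefore the Gelfand--Levitan equation
\begin{equation}\label{GL}
G(x,y)+F(x,y)+\int_0^xG(x,t)F(t,y)\,dt=0\qquad(0<y\le x)
\end{equation}
has a unique solution. The function $\Gamma_x(t)=xG(x,xt)$ is analytic in $x>0$ with values in $\mathcal X$. Near $0$ it is holomorphic and $O(|x|^\delta)$ in the sector.

Since $F$ is built from eigenfunctions and Green functions of $\fl_0$, equation \eqref{GL} shows that $\fl_0\Gamma_x$ is also analytic in $x$ with values in $\mathcal X$, and that $\Gamma_x$ satisfies the boundary condition at $t=0$. Thus $G$ is $C^2$ for $0<y\le x$, and $\partial_xG$, $\partial_x^2G$ and $\fl_{0,y}G$ are $O(y^s)$, locally uniformly in $x$.

Put $V_1=2\frac d{dx}G(x,x)$ and $Y=(\fl_{0,x}-\fl_{0,y})G$. We apply $\fl_{0,x}-\fl_{0,y}$ to \eqref{GL} and integrate by parts, obtaining
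\[
Y(x,y)-V_1(x)F(x,y)+\int_0^xY(x,t)F(t,y)\,dt=0 .
\]
By uniqueness $Y=-V_1G$. The same integration by parts shows that
\[
\phi(x,\lambda)=\phi_0(x,\lambda)+\int_0^xG(x,y)\phi_0(y,\lambda)\,dy
\]
solves $\fl\phi=\lambda\phi$ for $\fl=\fl_0+V_1$. Cauchy's estimates in the sector give $\phi(x,0)=x^s(1+\text{small})$ and $\phi(x,\lambda)-\phi(x,0)=\cO(x^{s+2})$. So $\fl$ is radial with analytic potential, and $\phi$ is its distinguished eigenfunction.

Finally, view $F$ and $G$ as Hilbert--Schmidt operators on $L^2(0,X)$. By \eqref{GL}, the kernel of $(1+G)(1+F)(1+G^t)-1$ vanishes for $y<x$. It is symmetric, so it vanishes identically. With \eqref{pos}, this is Parseval's identity for $\phi$ and $\sigma$. Hence $\fl$ is bounded below, and $\sigma$ is its spectral measure by the remark after Lemma \ref{PW}.
\end{proof}

\subsection{The Painlev\'e equation}\label{pain}
We prove Theorem A(iii). Let $M=0$, and let $\fd_0$ correspond to $\fj$ under Proposition \ref{transfer}. It has order at most $2$. Put $\fq=\frac12[\fl,\fd_0]$. Then
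\[
\fq\phi=\Big(\varpi\partial_\lambda+\frac{(w\varpi)'}{2w}\Big)\phi,\qquad[\fl,\fq]=(\fl-a)(\fl-b).
\]
By the second relation, the coefficient $h$ of $\partial_x^2$ in $\fd_0$ has $h''=\frac12$. Lemma \ref{indicial} gives $h'(0)=0$, and also $h(0)=0$ because $\fj1=0$. So we can write $4\fd_0=\partial_xx^2\partial_x-x^2V+U$ for a function $U$. With $f=-U'/4$ and $Z=V+\frac12xV'$, a computation gives
\[
\fq=\Big(\frac x2\partial_x+\frac34\Big)\fl+f\partial_x+\frac{f'-Z}2,\qquad[\fl,\fq]=\fl^2+(2f'-Z)\fl+(\text{order}\le1).
\]
Hence
\begin{equation}\label{Z}
V+\tfrac12xV'=a+b+2f'.
\end{equation}
The formula for $\fq\phi$ now becomes
\begin{equation}\label{lax}
\partial_\lambda\phi+\frac12\Big(\frac\alpha{\lambda-a}+\frac\beta{\lambda-b}\Big)\phi=\mathcal R\,\partial_x\phi-\frac12(\partial_x\mathcal R)\,\phi,
\end{equation}
where
\[
\mathcal R=\frac{x\lambda/2+f}{\varpi}=\frac{R_a(x)}{\lambda-a}+\frac{R_b(x)}{\lambda-b},\qquad R_a+R_b=\frac x2 .
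\]
We have $U'=2bx-4(b-a)R_b$. So $4\fd_0+T^2\fl$ is the operator \eqref{prolate} with $R=R_b$. Its concomitant vanishes at $T$, and therefore it commutes with $\bK$.

The residue of \eqref{lax} at $\lambda=a$ is $2R_a\phi'(x,a)=(R_a'+\alpha)\phi(x,a)$, and similarly at $b$. Substituting these in the Schr\"odinger equation, we get
\[
4(V-a)R_a^2=2R_aR_a''-R_a'^2+\alpha^2,\qquad4(V-b)R_b^2=2R_bR_b''-R_b'^2+\beta^2 .
\]
If $R_b=0$ identically, then $\phi(x,a)$ is a power of $x$, and $\fl$ is the Bessel operator shifted by $a$. If $R_a=0$ identically, then $\fl$ is the Bessel operator shifted by $b$, which has the wrong spectrum.

Otherwise put $y=-R_a/R_b$, so that $R_b=x/(2(1-y))$. Eliminating $V$ from the last two equations gives
\[
y''=\Big(\frac1{2y}+\frac1{y-1}\Big)y'^2-\frac{y'}x+\frac{2(y-1)^2}{x^2}\Big(\beta^2y-\frac{\alpha^2}y\Big)+2(b-a)y .
\]
In the variable $t=x^2$ this is \eqref{PV}.\qed

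\section{Examples and consequences}\label{sec7}
In this section we locate the bispectral potentials in the classification and apply it to concrete operators.

\subsection{The bispectral potentials}
We use the following standard fact, see \cite{We}. Suppose that $V\to V_\infty$ at infinity and that $V'$ is integrable on $[1,\infty)$. Then the essential spectrum is $[V_\infty,\infty)$, and $\sigma$ has a continuous positive density on $(V_\infty,\infty)$. For a measure \eqref{sigma}, this forces $\beta=0$ and $\gamma=1$.

\begin{cor}\label{bisp}
For an operator $\fl$ as in Theorem {\rm A(ii)}, the following are equivalent:
\begin{enumerate}
\item $\fl$ is bispectral.
\item Two bands with different spectral projections have nonconstant commuting operators, each for some $T$.
\item Every band $[a,\Omega]$ has a nonconstant commuting operator for every $T$.
\item $\beta=0$ and $\gamma=1$.
\end{enumerate}
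In this case
\begin{equation}\label{even}
V=a+\frac{\nu^2-1/4}{x^2}-2\partial_x^2\log(1+cx^{2\nu+2}),
\end{equation}
where $c\ge0$, and $c=0$ unless $\nu\in\N$.
\end{cor}
\begin{proof}
The measure \eqref{sigma} does not depend on $b$ if (4) holds, and it determines $b$ otherwise. So (2), (3) and (4) are equivalent by Theorem A.

A bispectral potential is rational \cite{DG}. Here it must have a finite limit at $\infty$, since the spectrum is bounded below and not discrete. So (1) implies (4) by the fact above.

Assume (4), and shift the energy so that $a=0$. As in \S\ref{suff}, either $\lambda^{-\nu}\partial_\lambda\lambda^{\nu+1}\partial_\lambda$ (if $M=0$) or a combination of it with $\lambda\,\partial_\lambda^{2\nu+4}\lambda^{\nu+1}$ (if $M>0$) is $\sigma$-symmetric. Proposition \ref{transfer} with $n=0$ turns this operator into a nonconstant function of $x$, which proves (1). Finally, $F$ is a multiple of $x^sy^s$, and solving \eqref{GL} gives \eqref{even}.
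\end{proof}

\begin{ex}
The radial Laplacian on hyperbolic space of dimension $d\ge2$ and the Coulomb problem have the potentials
\[
\frac{(d-1)^2}4+\frac{(d-1)(d-3)}{4\sinh^2x}\qquad\text{and}\qquad\frac{l(l+1)}{x^2}+\frac Qx .
\]
Both have integrable derivative on $[1,\infty)$. Neither has the form \eqref{even} when $d\ne3$ and $Q\ne0$. So no band and no $T$ admit a nonconstant commuting differential operator of any order. This includes the projection onto the bound states of the hydrogen atom with a given angular momentum.
\end{ex}

\subsection{Potentials which are not bispectral}
\begin{ex}
Put $\tau=2x+\sin2x=4\int_0^x\cos^2t\,dt$ and $V=-2(\log\tau)''$. The functions
\[
\varphi(x,k)=\cos kx-\frac{4\cos x}{\tau(x)}\int_0^x\cos t\,\cos kt\,dt
\]
solve $\fl\varphi=k^2\varphi$, and $\phi=3\varphi/(1-k^2)\sim x^2$.

For a real test function $g$, the integral $\int g\varphi\,dx$ is the cosine transform of $g-h\cos x$, where $h(x)=4\int_x^\infty g(t)\cos t\,\tau(t)^{-1}dt$. The two functions have the same norm, because $(g-h\cos x)^2-g^2=\frac14(\tau h^2)'$. So $d\sigma=\frac2{9\pi}(1-k^2)^2dk$. Up to a factor, this is \eqref{sigma} with $[a,b]=[0,1]$, $\alpha=-\frac12$, $\beta=2$, $\gamma=1$ and $M=0$.

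The residue of \eqref{lax} at $b$ gives $R(0)=0$, and then \eqref{Z} gives $R=-\frac12(x\tau'/\tau)'$. Thus, for every $T$, the kernel $\int_0^1\varphi(x,k)\varphi(y,k)\,dk$ on $(0,T)$ commutes with
\[
\partial_x(x^2-T^2)\partial_x+2(x^2-T^2)(\log\tau)''+x^2+2x\frac{\tau'}\tau .
\]
\end{ex}

\begin{ex}
Let $a=\beta=M=0$. Then $F$ is $\gamma-1$ times the Bessel kernel \eqref{K} for the band $[0,b]$. Let $\bK^0_x$ be the operator with that Bessel kernel on $(0,x)$. The classical identity $G(x,x)=-\partial_x\log\det(1+F_x)$ gives
\[
V=\frac{\nu^2-1/4}{x^2}-2\partial_x^2\log\det\big(1+(\gamma-1)\bK_x^0\big).
\]
So the hard edge determinants of Tracy and Widom \cite{TW2} produce potentials which again have a commuting operator of order two.
\end{ex}

\subsection{Even potentials on the line}
Let $V$ be even and real analytic on $\R$, and let $H=-\partial_x^2+V$ be bounded below. Let $m(\lambda)$ be the Dirichlet Weyl function of the half-line $(0,\infty)$. Suppose that $\one_{(-\infty,b]}(H)$ has infinite rank, and let $\bK$ be its compression to $[-T,T]$.

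\begin{cor}
The operator $\bK$ commutes on $C^\infty[-T,T]$ with a nonconstant differential operator if and only if
\begin{equation}\label{m}
m(\lambda)=-(a-\lambda)^\alpha(b-\lambda)^{1/2-\alpha}\qquad\text{for some }a<b,\ 0<\alpha<1 .
\end{equation}
Each such function belongs to exactly one even analytic potential, and the commuting operator can be taken of order two. The value $\alpha=\frac12$ gives the sine kernel.
\end{cor}
\begin{proof}
The operator $H$ is the direct sum of the Dirichlet and Neumann operators on $(0,\infty)$. These are radial of indices $\frac12$ and $-\frac12$, and their spectral measures are the Herglotz measures of $m$ and $-1/m$. Their resolvents differ by an operator of rank one, so both projections have infinite rank.

Suppose that a nonconstant operator commutes with $\bK$. Its even part, or the square of its odd part, is then a nonconstant even commuting operator. So Theorem A applies to both measures, with the same $a$ and $b$. On each of $(a,b)$ and $(b,\infty)$, the function $m$ has continuous boundary values, and
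\[
\sin^2\arg m=\im m\cdot\im(-1/m)=\mathrm{const}\cdot|\lambda-a|^\mu|\lambda-b|^{-\mu}
\]
for some $\mu$, since the two indices add up to zero. Boundedness forces $\mu=0$. So $\arg m$ is constant on both intervals, with values in $(0,\pi)$, and it equals $\pi$ on $(-\infty,a)$. Together with $m\sim-\sqrt{-\lambda}$ this gives \eqref{m}.

Conversely, for $m$ as in \eqref{m}, both Herglotz measures are multiples of measures \eqref{sigma} with $M=0$. Apply Proposition \ref{exist} to the first. For $\nu=\frac12$ the family $F_x$ is entire in $x$, so $V$ is analytic at $0$. Its Weyl function has the right measure and equals $-\sqrt{-\lambda}+o(1)$ at $-\infty$, so it is $m$.

By the Riccati equation, the asymptotic series $S(k)$ of $m(-k^2)$ determines the Taylor series of $V$ at $0$, and the series belonging to $V(-x)$ is $-S(-k)$. Our series is odd, so $V$ extends to an even analytic function on $\R$.

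It remains to compare the operators \eqref{prolate} for the two boundary conditions. By \eqref{Z}, the function $f'$ is the same for both, and it is even. Evaluating \eqref{lax} at $x=0$ in the Dirichlet case, and its $x$-derivative in the Neumann case, gives $f(0)=0$. So the two operators agree up to a constant and are even. The resulting operator on $[-T,T]$ commutes with $\bK$ on both even and odd functions.
\end{proof}

\end{document}
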